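\documentclass[12pt]{amsproc}

\usepackage{geometry, enumerate, amsmath, amssymb, amsthm, hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcK}{\mathcal{K}}

\title[Pairwise generation and higher covering numbers]{Pairwise generation and higher covering numbers of $\sigma$-elementary rings}
\author{Claude}
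\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-cover of an associative ring $R$ is a collection of proper subrings such that any $k$ elements of $R$ lie in one of them. The least size of a $k$-cover is denoted by $\sigma_k(R)$, and $R$ is $\sigma_k$-elementary if this number is finite and increases on passing to any proper quotient. For $k=1$, Swartz and Werner found which rings of AGL-type are $\sigma$-elementary and computed their covering numbers. We strengthen their theorem by proving that every ring of AGL-type, and every $\sigma$-elementary ring, contains $\sigma(R)$ elements that generate it pairwise. We also extend their theorem to every $k$, and we classify the $\sigma_k$-elementary rings for all $k\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Rings in this paper are associative, and neither rings nor subrings are required to have a unity. For $k\ge1$, a \textit{$k$-cover} of a ring $R$ is a collection of proper subrings such that every $k$-tuple of elements of $R$ lies in one of them. Let $\sigma_k(R)$ be the least size of a finite $k$-cover, with $\sigma_k(R)=\infty$ if there is none. Then $\sigma(R):=\sigma_1(R)$ is the usual \textit{covering number}. Dually, let $\mu_k(R)$ be the largest size of a set of $k$-tuples, any two of which together generate $R$. Thus $\mu(R):=\mu_1(R)$ is the largest size of a \textit{pairwise generating set}. A proper subring contains at most one tuple from such a set, so $\mu_k(R)\le\sigma_k(R)$.

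Both refinements of the covering number come from group theory. The comparison of $\mu$ with $\sigma$ is the subject of \cite{Blackburn, BEGHM, FGG}; equality fails already for the alternating group of degree $5$, where $\mu=8$ and $\sigma=10$. The invariant $\sigma_2$ was introduced for groups by Gagola III and Kirtland, whose conjecture on its values for solvable groups was recently disproved by Lucchini \cite{Lucchini}.

Since $k$-covers can be lifted from quotients, attention centers on the following rings.

\begin{Def}
A ring $R$ is \textit{$\sigma_k$-elementary} if $\sigma_k(R)$ is finite and is less than $\sigma_k(R/I)$ for each nonzero ideal $I$. For $k=1$ we say \textit{$\sigma$-elementary}.
\end{Def}

Covering numbers were computed for sums of fields in \cite{Werner}, for matrix rings in \cite{LM, Crestani}, and for commutative rings in \cite{SWcomm}. In \cite{SW}, Swartz and Werner treated the rings of AGL-type, which are the case $t=1$ of the next definition. We write $M_n(q)$ for the $n\times n$ matrices over $\F_q$. If $q_1$ and $q_2$ are powers of one prime, then $q_1\otimes q_2$ is the order of the compositum of $\F_{q_1}$ and $\F_{q_2}$.

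\begin{Def}
For $n,t\ge1$ and $q=q_1\otimes q_2$, let
\begin{equation*}
A_t(n,q_1,q_2):=\begin{pmatrix} M_n(q_1) & M_{n\times t}(q)\\ 0&\F_{q_2}I_t\end{pmatrix}\subseteq M_{n+t}(q).
\end{equation*}
The rings $A(n,q_1,q_2):=A_1(n,q_1,q_2)$ are said to be of \textit{AGL-type}.
\end{Def}

Write $q=q_1^d$, let $\omega(d)$ be the number of primes dividing $d$, and for $n\ge 2$ let $a$ be the least prime dividing $n$. By \cite[Theorem 1.3]{SW}, a ring $A(n,q_1,q_2)$ with $n\ge2$ is $\sigma$-elementary exactly when $d<n-n/a$ and $(n,q_1)\ne(3,2)$, and its covering number is then
\begin{equation}\label{eq:SW}
q^n+\binom nd_{q_1}+\omega(d).
\end{equation}
In the sequel \cite{SWall}, the same authors studied arbitrary $\sigma$-elementary rings with unity, and showed that $\Theta(x/\log x)$ integers up to $x$ are covering numbers of rings.

Our first result is a min--max theorem. It shows in particular that \eqref{eq:SW} is the size of a pairwise generating set.

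\begin{thm}\label{thm:minmax}
If $R$ is a ring of AGL-type, or is any $\sigma$-elementary ring, then $\mu(R)=\sigma(R)$.
\end{thm}

Our second result extends \cite[Theorem 1.3]{SW} to all $k$. The letter $\ell$ always denotes a prime. Put
\begin{equation*}
\kappa(n,q):=\prod_{i=1}^{n-1}(q^n-q^i),\qquad w_\ell(n,q):=\frac1\ell\prod_{1\le i<n,\ \ell\nmid i}(q^n-q^i)\quad(\ell\mid n).
\end{equation*}
For a set $P$ of primes, let $d_P$ be the largest divisor of $d$ whose prime factors lie in $P$. When $d>n$, let $\omega_n(d)$ be the least size of a set $P$ with $d_P>n$.

\begin{thm}\label{thm:AGL}
Let $k\ge2$, let $R=A_t(n,q_1,q_2)$, and let $q=q_1\otimes q_2=q_1^d=q_2^e$. Then $R$ is $\sigma_k$-elementary if and only if $t=(k-1)n+1$. In this case
\begin{equation*}
\sigma_k(R)=q^n+q^{n+1}+\cdots+q^{kn}+\beta,
\end{equation*}
where $\beta=1$ if $n=1$, and for $n\ge2$,
\begin{equation*}
\beta=\begin{cases}
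\binom nd_{q_1}+\omega(d), & d<n,\\[3pt]
\omega(d)+\min\Big(\{w_\ell(n,q_1):\ell\mid n\}\cup\Big\{\dfrac{\kappa(n,q_1)}{\kappa(n,q_1^{1/\ell})}:\ell\mid e\Big\}\Big), & d=n,\\[3pt]
\omega_n(d), & d>n.
\end{cases}
\end{equation*}
If moreover $n=1$ or $d<n$, then $\mu_k(R)=\sigma_k(R)$.
\end{thm}

To describe all $\sigma_k$-elementary rings, we need a wider family.

\begin{Def}\label{def:pairs}
A \textit{basic pair} $(S,V)$ consists of a ring $S$ and an $S$-bimodule $V$ of one of the following kinds.
\begin{enumerate}[(V1)]
\item $S=0$ and $V=\F_q$, with $q$ prime.
\item $S=M_n(q)$, and $V$ is the space of columns with $VS=0$, or the space of rows with $SV=0$.
\item $S=V=M_n(q)$, with $s\cdot v\cdot s'=sv\theta(s')$ for some $\theta\in\Aut(\F_q)$.
\item $S=M_{n_1}(q_1)\oplus M_{n_2}(q_2)$ and $V=M_{n_1\times n_2}(q)$, where $q=q_1\otimes q_2$. The first summand acts on the left and the second on the right.
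\end{enumerate}
Define $N$ by $|V|=q^N$. Let $\eps=1$ in (V1) and in (V3) with $\theta=1$, and let $\eps=0$ otherwise. Put $t_k(V):=(k-1)N+\eps+1$, and let $R_k(S,V):=S\oplus V^{t_k(V)}$, where the second term is an ideal of square zero.
\end{Def}

For $A=M_n(q)$ with $n\ge1$, let $g_k(A)$ be the number of $\Aut(A)$-orbits on the $k$-tuples that generate $A$.

\begin{thm}\label{thm:class}
Let $k\ge2$. A ring is $\sigma_k$-elementary if and only if it is finite and is not generated by $k$ elements, while all of its proper quotients are. These rings are the following.
\begin{enumerate}[(1)]
\item $R=A^{g+1}$, where $A=M_n(q)$ and $g=g_k(A)$. If $A$ has $\nu$ maximal subrings, then
\[\sigma_k(R)=\binom{g+1}2|\Aut(A)|+(g+1)\nu.\]
\item $R=R_k(S,V)$ for a basic pair $(S,V)$. Here
\[\sigma_k(R)=q^{N-\eps}+q^{N-\eps+1}+\cdots+q^{kN}+\beta,\qquad 0\le\beta\le\frac{q^{N-\eps}-1}{q-1}.\]
\end{enumerate}
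\end{thm}

Theorem \ref{thm:AGL} and Proposition \ref{prop:others} give $\beta$ explicitly, with one exception: we have no closed formula in case (V4) when $n_1,n_2\ge2$ and $q_1\ne q_2$. There, the bound above determines $\sigma_k(R)$ to within a factor $1+q^{-(k-1)N}$. The classification also yields the following count, which for $k=1$ sharpens the estimate of \cite{SWall}.

\begin{cor}\label{cor:density}
For fixed $k\ge1$, the number of integers up to $x$ of the form $\sigma_k(R)$ is asymptotic to $kx^{1/k}/\ln x$.
\end{cor}

Several ingredients are borrowed. Covering by complements and centralizers is the method of \cite{SW}. The rings of Theorem \ref{thm:class} are analogues of the groups in \cite{DVL}, and Lemma \ref{lem:lift} is modelled on the count of Gasch\"utz \cite{Gaschutz}, which is applied to $2$-covers in \cite{Lucchini}. Pairwise generating sets of $M_n(q)$ were studied by Crestani \cite{Crestani}, following \cite{BEGHM}, and we use the same kinds of matrices. We claim no novelty for that case of Theorem \ref{thm:minmax}, but we prove it for all $n\ge2$ alongside a version with prescribed eigenvalues. Haxell's theorem was applied to pairwise generation in \cite{FGG}.

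Section \ref{sect:prelim} gathers the tools we need. Section \ref{sect:basic} determines the structure of $\sigma_k$-elementary rings, and Section \ref{sect:values} computes their $k$-covering numbers. Theorem \ref{thm:minmax} is proved in Section \ref{sect:pairwise}.

\section{Frequently used results}\label{sect:prelim}

We begin with reductions that are familiar when $k=1$ (see \cite{SWcomm}).

\begin{lem}\label{lem:reduce}
A ring with finite $\sigma_k$ has a $\sigma_k$-elementary quotient with the same value of $\sigma_k$. If $R$ is $\sigma_k$-elementary, with Jacobson radical $J$, then:
\begin{enumerate}[(1)]
\item $R$ is a finite $\F_p$-algebra, $J^2=0$, and $R=S\oplus J$ with $S$ a semisimple subring;
\item a maximal subring $M$ such that $R=M\oplus I$ for some ideal $I$ belongs to every $k$-cover of minimal size.
\end{enumerate}
\end{lem}
\begin{proof}
A minimal $k$-cover gives an irredundant finite cover of the group $R^k$ by subgroups, so its members have finite index \cite{Neumann}. Their intersection is a subring of finite index, and hence contains an ideal of finite index \cite{Lewin}. This proves the first assertion and the finiteness in (1). We may therefore always take $k$-covers to consist of maximal subrings, and no nonzero ideal of a $\sigma_k$-elementary ring lies in all maximal subrings.

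If $R$ is the sum of two nonzero ideals of coprime orders, then each maximal subring contains one of them. So $\sigma_k(R)$ equals the smaller of their $k$-covering numbers, which is impossible. Thus $|R|$ is a power of a prime $p$. For a subring $M$, the equality $M+pR=R$ forces $M=R$. So does $M+J^2=R$, since then $J=(M\cap J)+J^2$ and $J$ is nilpotent. Hence $pR=J^2=0$. The Wedderburn--Malcev Theorem, applied after adjoining a unity, provides $S$.

In (2), if $M$ were omitted, then intersecting the members with $M$ would give a $k$-cover of $M\cong R/I$ of size at most $\sigma_k(R)$.
\end{proof}

From now on, a \textit{simple ring} means some $M_n(q)$.

\begin{lem}\label{lem:max}\cite[Theorems 3.3 and 4.5]{PW}
For $n\ge2$, the maximal subrings of $M_n(q)$ are:
\begin{itemize}
\item the stabilizers $\Stab(U)$ of nonzero proper subspaces $U$ of $\F_q^n$ (Type I);
\item for $\ell\mid n$, the centralizers of subfields of degree $\ell$ over the scalars, which are isomorphic to $M_{n/\ell}(q^\ell)$ (Type II-$\ell$);
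\item when $q$ is an $\ell$-th power, the conjugates of $M_n(q^{1/\ell})$ (Type III-$\ell$).
\end{itemize}
The maximal subrings of a direct sum $\bigoplus S_i$ of simple rings are the inverse images of maximal subrings of the $S_i$, and the \emph{diagonal} subrings $\{s:s_j=\psi(s_i)\}$, where $i<j$ and $\psi:S_i\to S_j$ is an isomorphism.
\end{lem}

By the Skolem--Noether Theorem, the subrings of Type II-$\ell$ form a conjugacy class of size $w_\ell(n,q)$, and those of Type III-$\ell$ form a class of size $|\PGL(n,q)|/|\PGL(n,q^{1/\ell})|$. A Type II subring has no element of rank one, and a Type III subring contains no nonzero $\F_q$-subspace. Consequently,
\begin{equation}\label{eq:rankone}
\text{if $\eta$ has rank one, then every maximal subring containing $\F_q\eta$ has Type I.}
\end{equation}

The first part of the next lemma is well known (cf.\ \cite{KMP}).

\begin{lem}\label{lem:g}
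A finite semisimple ring is generated by $k$ elements if and only if each simple ring $A$ occurs in it at most $g_k(A)$ times. If $k\ge2$, then $g_k(A)\ge3$. Also, $g_1(A)>0$ exactly when $A$ is a field.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{lem:max}, and the last is clear. Let $\xi\in A=M_n(q)$ be a Singer cycle, that is, an element of order $q^n-1$. If $n=1$, then $(\xi,0)$, $(0,\xi)$, $(\xi,\xi)$ are inequivalent generating pairs. If $n\ge2$ and $\eta$ has rank one, then every matrix of rank one has the form $\xi^i\eta\xi^j$, so $\xi$ and $\eta$ generate $A$. Taking $\eta$ idempotent or nilpotent, in either position, gives four inequivalent pairs. For $k>2$, append zeros.
\end{proof}

Haxell's theorem \cite[Theorem 2]{Haxell} states that if the vertices of a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into classes of size at least $2\Delta$, then some independent set meets every class. We use it in the following form.

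\begin{lem}\label{lem:Haxell}
Let $Y_1,\dots,Y_r$ be nonempty subsets of a finite set, not necessarily distinct, and let $\mcB$ be a family of subsets. Define the \emph{load} of $B\in\mcB$ to be $\sum_i|Y_i\cap B|/|Y_i|$. Suppose that for each $y\in\bigcup Y_i$, the loads of the members of $\mcB$ containing $y$ have sum at most $1/2$. Then there are $y_i\in Y_i$ such that no member of $\mcB$ contains $y_i$ and $y_j$ with $i\ne j$.
\end{lem}
\begin{proof}
Let $L$ be an even common multiple of the $|Y_i|$. Form disjoint classes of size $L$, the $i$-th consisting of $L/|Y_i|$ copies of each element of $Y_i$. Join two vertices when the corresponding elements lie in a common member of $\mcB$. All degrees are at most $L/2$, so Haxell's theorem applies.
\end{proof}

Finally, a regular bipartite graph of positive degree has a perfect matching. So for each $j$ there is a bijection $\phi$ from the $j$-dimensional to the $(n-j)$-dimensional subspaces of $\F_q^n$ such that $\F_q^n=U\oplus\phi(U)$ for all $U$.

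\section{Basic properties and structure}\label{sect:basic}

In this section $k\ge1$ is arbitrary. Let $R=S\oplus J$ be a finite $\F_p$-algebra, where $S$ is semisimple (possibly zero) and $J$ is an ideal with $J^2=0$. Bimodules over $S$ are not assumed to be unital; they are the unital bimodules of the separable algebra obtained by adjoining a unity to $S$. Hence they are semisimple, and all derivations from $S$ into them are inner.

Let $V$ be a simple bimodule, and let $S_V$ be the sum of those simple summands of $S$ that act nontrivially on $V$. At most one summand acts on each side. The ring $\F_{q_1}\otimes_{\F_p}\F_{q_2}$ is a direct sum of copies of the compositum, which are permuted transitively by $\Aut(\F_{q_2})$. It follows that $(S_V,V)$ is isomorphic to a basic pair. In the notation of Definition \ref{def:pairs}, the endomorphism field of $V$ is $\F_q$, and
\[C_V(S):=\{x\in V: sx=xs\text{ for all }s\in S\}\]
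has dimension $\eps$ over $\F_q$. We define $C_V(s)$ for $s\in S^k$, and $C_S(x)$ for $x\in V$, in the same way.

\begin{Def}
A tuple $s\in S^k$ is \textit{singular} (on $V$) if $C_V(s)\ne C_V(S)$. Let $\beta_k(S,V)$ be the least number of proper subrings of $S$ such that every singular $k$-tuple lies in one of them. Put $m_k(V):=q^{N-\eps}+q^{N-\eps+1}+\cdots+q^{kN}$.
\end{Def}

The subring $C_S(x)$ depends only on the span of $x$ in $V/C_V(S)$. Therefore
\begin{equation}\label{eq:beta}
\beta_k(S,V)\le\frac{q^{N-\eps}-1}{q-1}<m_k(V).
\end{equation}
The zero tuple is singular when $N>\eps$, so $\beta_k(S,V)=1-\eps$ when $N=1$.

Let $M$ be a maximal subring of $R$ that does not contain $J$. Then $M+J=R$, and $M\cap J$ is a maximal sub-bimodule of $J$. It is thus the kernel of a homomorphism $\lambda$ onto a simple bimodule $V$. Sending $s$ to $\lambda(j)$ whenever $s+j\in M$ defines a derivation, so for some $x\in V$ the subring $M$ equals
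\[M(\lambda,x):=\{s+j:\lambda(j)=sx-xs\}.\]
Conversely, each $M(\lambda,x)$ with $\lambda\ne0$ is a maximal subring, and is a complement to a minimal ideal. We call these the \textit{$V$-subrings}. The pair $(\lambda,x+C_V(S))$ is determined by $M$ up to a scalar. So if $V$ has multiplicity $t$ in $J$, the number of $V$-subrings is $q^{N-\eps}(q^t-1)/(q-1)$. This equals $m_k(V)$ when $t=t_k(V)$, and exceeds $2m_k(V)$ when $t>t_k(V)$.

\begin{lem}\label{lem:lift}
Let $V$ have multiplicity $t$ in $J$. A tuple $s\in S^k$ has a lift to $R^k$ lying in no $V$-subring if and only if
\[t\le(k-1)N+\dim C_V(s).\]
In particular, such a lift always exists if $t<t_k(V)$, and exists exactly for singular $s$ if $t=t_k(V)$. If such lifts exist for several $V$, then one lift serves for all of them.
\end{lem}
\begin{proof}
A lift $(s_i+j_i)_i$ gives an $\F_q$-linear map $\lambda\mapsto(\lambda(j_i))_i$ from $\Hom(J,V)\cong\F_q^t$ to $V^k$. Every linear map arises in this way, and the map depends only on the $V$-homogeneous components of the $j_i$. Let $W=\{(s_ix-xs_i)_i:x\in V\}$. The lift avoids all $V$-subrings exactly when the induced map $\F_q^t\to V^k/W$ is injective. Since $\dim W=N-\dim C_V(s)$, the result follows.
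\end{proof}

\begin{cor}\label{cor:gen}
The ring $R$ is generated by $k$ elements if and only if $S$ is, and every simple bimodule $V$ has multiplicity less than $t_k(V)$ in $J$. In particular, $R$ is $2$-generated if $S$ has at most three simple summands and $J$ is multiplicity-free. Every maximal subring of a simple ring is $2$-generated.
\end{cor}
\begin{proof}
A tuple generates $R$ exactly when its image generates $S$ and it lies in no $V$-subring for any $V$. A generating tuple of $S$ is never singular. Now apply Lemmas \ref{lem:lift}, \ref{lem:g} and \ref{lem:max}.
\end{proof}

\begin{prop}\label{prop:basic}
Let $(S,V)$ be a basic pair and let $R=R_k(S,V)$. Then $\sigma_k(R)\le m_k(V)+\beta_k(S,V)$, with equality if $R$ is $\sigma_k$-elementary. If $S$ is $k$-generated, as is always the case for $k\ge2$, then every proper quotient of $R$ is $k$-generated and $R$ is $\sigma_k$-elementary.
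\end{prop}
\begin{proof}
By Lemma \ref{lem:lift}, the $V$-subrings together with a family of subrings $T\oplus J$ form a $k$-cover exactly when the subrings $T$ cover the singular tuples. This gives the inequality, and Lemma \ref{lem:reduce}(2) gives the case of equality.

An ideal meeting $J$ trivially annihilates $J$ on both sides, so it is zero because $S=S_V$. Hence every proper quotient of $R$ is a quotient of $S\oplus V^{t_k(V)-1}$, and Corollary \ref{cor:gen} applies.
\end{proof}

For a simple ring $A$, let $\nu_k(A)$ be the least number of proper subrings that cover the $k$-tuples not generating $A$. If $k\ge2$, this is the number of maximal subrings of $A$, by Corollary \ref{cor:gen}. We also use the word \textit{diagonal} for the inverse image in $R$ of a diagonal subring of $S$.

\begin{lem}\label{lem:summand}
Suppose that $R$ is $\sigma_k$-elementary and is a direct sum of ideals $A\oplus R'$, with $A$ simple. Then $A$ occurs more than $g_k(A)$ times in $S$. A minimal $k$-cover $\mcC$ by maximal subrings contains every diagonal subring involving the summand $A$, and at least $\nu_k(A)$ subrings of the form $B\oplus R'$.
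\end{lem}
\begin{proof}
Every $V$-subring contains $A$. So a maximal subring not containing $A$ is either of the form $B\oplus R'$ or a diagonal involving $A$. The latter are complements to $A$, and therefore lie in $\mcC$.

Suppose that $A$ occurs at most $g_k(A)$ times in $S$. Any tuple in $R'$ can then be extended by a generating tuple of $A$ that is inequivalent to its images in the other copies of $A$. The extended tuple lies only in maximal subrings containing $A$. Hence $\sigma_k(R')\le|\mcC|$, a contradiction.

Finally, suppose that a nongenerating tuple $b\in A^k$ lies in no $B$ with $B\oplus R'\in\mcC$. For every tuple $r$ in $R'$, some member of $\mcC$ contains $b+r$. That member either contains $A$, or is the diagonal of an isomorphism $\psi:A\to S_j$. In the second case, $r$ lies in the inverse image in $R'$ of the proper subring of $S_j$ generated by $\psi(b)$. Again $\sigma_k(R')\le|\mcC|$, a contradiction.
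\end{proof}

\begin{prop}\label{prop:power}
Let $A$ be simple and let $g=g_k(A)$. Then $A^{g+1}$ is $\sigma_k$-elementary, its proper quotients are $k$-generated, and
\[\sigma_k(A^{g+1})=\binom{g+1}2|\Aut(A)|+(g+1)\nu_k(A).\]
\end{prop}
\begin{proof}
A $k$-tuple in $A^{g+1}$ has a nongenerating coordinate or two equivalent coordinates. This gives a $k$-cover of the stated size. The proper quotients are $k$-generated by Lemma \ref{lem:g}, so the ring is $\sigma_k$-elementary. Lemma \ref{lem:summand}, applied to each summand, gives the lower bound.
\end{proof}

\begin{thm}\label{thm:structure}
For every $k\ge1$, a $\sigma_k$-elementary ring $R$ is isomorphic either to $A^{g_k(A)+1}$ with $A$ simple, or to the ring $R_k$ of a basic pair.
\end{thm}
\begin{proof}
Write $R=S\oplus J$, and let $\mcC$ be a minimal $k$-cover by maximal subrings. If $J=0$, choose a simple summand $A$. By Lemma \ref{lem:summand} and Proposition \ref{prop:power}, $A^{g_k(A)+1}$ is a quotient of $R$ with $k$-covering number at most $|\mcC|$. So it equals $R$.

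Assume that $J\ne0$. By Lemma \ref{lem:reduce}(2), $\mcC$ contains all $V$-subrings for all $V$. If every $V$ had multiplicity less than $t_k(V)$, then by Lemma \ref{lem:lift} the members of $\mcC$ containing $J$ would give a $k$-cover of $R/J$. So some $V$ has multiplicity at least $t_k(V)$. Choose such a $V$ with $m:=m_k(V)$ least. Then $R_k(S_V,V)$ is a quotient of $R$, and Proposition \ref{prop:basic} and \eqref{eq:beta} give
\begin{equation}\label{eq:2m}
|\mcC|<2m.
\end{equation}
It follows that $V$ has multiplicity exactly $t_k(V)$, and that every other $V'$ has multiplicity less than $t_k(V')$. By Lemma \ref{lem:lift}, the members of $\mcC$ containing $J$ cover all tuples of $S$ that are singular on $V$. Together with the $V$-subrings they form a $k$-cover, whose members contain all the other homogeneous components of $J$. These components must therefore vanish. Thus $R$ is a direct sum of ideals $R_k(S_V,V)\oplus S'$, with $S'$ semisimple.

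Suppose that $S'$ has a simple summand $A$. Let $A$ occur $u\ge1$ times in $S'$ and $v\le2$ times in $S_V$. Put $g=g_k(A)$, $c=|\Aut(A)|$ and $\nu=\nu_k(A)$. Lemma \ref{lem:summand} gives $g+1\le u+v$ and
\[|\mcC|\ge m+D,\qquad\text{where } D:=\Big(\binom u2+uv\Big)c+u\nu.\]
By \eqref{eq:2m}, $D<m$. Since $A^{g+1}$ is a proper quotient of $R$, we obtain
\[\binom{g+1}2c+(g+1)\nu>|\mcC|>2D.\]
Now $\binom v2\le uv$, so $\binom{g+1}2\le2\big(\binom u2+uv\big)$, and therefore $g+1>2u$. This forces $u=1$ and $v=g=2$. The displayed inequality becomes $3c+3\nu>4c+2\nu$, that is, $\nu>c$. But $g=2$ implies that $A$ is a field, by Lemma \ref{lem:g}, and a finite field has no more maximal subrings than automorphisms. Hence $S'=0$.
\end{proof}

\begin{Rem}
We need the case $k=1$ of Theorem \ref{thm:structure} only as a tool. We cannot quote it from the list in \cite[Theorem 1.3]{SWall}, which concerns rings with unity and does not include the local rings arising from (V3) with $n=1$ and $\theta\ne1$. By Proposition \ref{prop:basic} these are $\sigma$-elementary with covering number $q+1$, so they contribute no new covering numbers.
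\end{Rem}

\section{The $k$-covering numbers}\label{sect:values}

We now compute $\beta_k(S,V)$ for $k\ge2$. Call a subring of $S$ a \textit{test subring} if it is $2$-generated and centralizes an element of $V\setminus C_V(S)$. In a family of maximal subrings covering the singular $k$-tuples, every test subring lies in some member. A collection of test subrings is \textit{separated} if no maximal subring contains two of them. The size of such a collection is a lower bound for $\beta_k(S,V)$.

We begin with $S=M_n(q_1)\oplus\F_{q_2}$ and $V=\F_q^n$, where $n\ge2$. An element $(h,\alpha)$ centralizes $x$ exactly when $hx=\alpha x$. Let $\F_{q_0}=\F_{q_1}\cap\F_{q_2}$, so that $q_1=q_0^e$, $q_2=q_0^d$ and $\gcd(d,e)=1$. For $u\mid d$, let $L_u=\F_{q_0^u}$, let $\alpha_u$ generate $L_u^\times$, and let $f_u$ be the minimal polynomial of $\alpha_u$ over $\F_{q_0}$. Then $f_u$ has degree $u$, it remains irreducible over $\F_{q_1}$, and its coefficients generate $\F_{q_0}$. Put $X=\F_{q_1}^n$.

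\begin{lem}\label{lem:centralizer}
Let $0\ne x\in V$ and $T=C_S(x)$. The second projection of $T$ is $L_u$ for some divisor $u\le n$ of $d$, and the first projection stabilizes a $u$-dimensional subspace of $X$. If $u=n$, then $T$ is generated by an element $(h,\alpha_n)$ in which $h$ has characteristic polynomial $f_n$.
\end{lem}
\begin{proof}
Since $T$ contains the scalars from $\F_{q_0}$, its second projection is some $L_u$. The linear equations $hy=\alpha y$, for $(h,\alpha)\in T$, have coefficients in $\F_{q_1}[\alpha_u]$. So they have a nonzero solution $y=\sum_{i=0}^{u-1}\alpha_u^iy_i$ with $y_i\in X$. Comparing coefficients of the $\alpha_u^i$ shows that the span $U\subseteq X$ of the $y_i$ is invariant under each $h$, and that $h|_U$ is determined by $\alpha$. For $\alpha=\alpha_u$, the map $h|_U$ has eigenvalue $\alpha_u$, so $\dim U=u$. If $u=n$, then $T$ projects isomorphically onto $L_n$, which gives the last claim.
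\end{proof}

Conversely, let $u\mid d$ with $u<n$, and let $U\subseteq X$ have dimension $u$. Identify $U$ with $\F_{q_1^u}$, and define
\[T(U):=\{(h,\alpha):\alpha\in L_u,\ h\text{ acts on $U$ as multiplication by }\alpha\}.\]
This ring centralizes an $\alpha_u$-eigenvector in $U\otimes_{\F_{q_1}}\F_q$. Its semisimple part is $L_u\oplus M_{n-u}(q_1)$, and its radical is the simple bimodule $\Hom(X/U,U)$. So it is a test subring by Corollary \ref{cor:gen}. Its first projection contains $\Hom(X/U,U)$ and is irreducible on $U$ and on $X/U$, so $U$ is its only nonzero proper invariant subspace. By \eqref{eq:rankone}, the maximal subrings of $S$ containing $T(U)$ are
\begin{equation}\label{eq:over}
\Stab(U)\oplus\F_{q_2}\qquad\text{and}\qquad Z_\ell:=M_n(q_1)\oplus L_{d/\ell}\quad\text{for }\ell\mid(d/u).
\end{equation}
If $n\mid d$, let $\mcK$ be the conjugacy class of matrices in $M_n(q_1)$ with characteristic polynomial $f_n$. For $h\in\mcK$, the element $(h,\alpha_n)$ generates a test subring. The maximal subrings containing it are the $Z_\ell$ with $\ell\mid(d/n)$, and the subrings $B\oplus\F_{q_2}$ with $h\in B$. Such a $B$ has Type II or III.

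\begin{lem}\label{lem:class}
If $d=n$, then the least number of maximal subrings of $M_n(q_1)$ covering $\mcK$ is the minimum displayed in Theorem \ref{thm:AGL}.
\end{lem}
\begin{proof}
The centralizer of $h\in\mcK$ is a field of order $q_1^n$. So $|\mcK|=\kappa(n,q_1)$, and for each $\ell\mid n$ the subrings of Type II-$\ell$ partition $\mcK$ into $w_\ell(n,q_1)$ equal parts.

Let $r=q_1^{1/\ell}$. A conjugate of $M_n(r)$ meets $\mcK$ only if $f_n$ is defined over $\F_r$, that is, only if $\ell\mid e$. In that case it contains exactly $\kappa(n,r)$ elements of $\mcK$. Let $H$ be the stabilizer in $\GL(n,q_1)$ of the first basis vector. The centralizer of $h$ in $\GL(n,q_1)$ acts regularly on the nonzero vectors, so $H$ acts regularly on $\mcK$. Likewise $H\cap\GL(n,r)$ acts regularly on $\mcK\cap M_n(r)$. Conjugating $M_n(r)$ by a transversal of this subgroup in $H$ therefore partitions $\mcK$ into $\kappa(n,q_1)/\kappa(n,r)$ parts.

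Thus the type of maximal subring that has the largest intersection with $\mcK$ yields a partition of $\mcK$, and no cover can be smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AGL}]
We have $R=S\oplus V^t$ with $N=n$ and $\eps=0$. By Theorem \ref{thm:structure} and Proposition \ref{prop:basic}, $R$ is $\sigma_k$-elementary exactly when $t=t_k(V)$, and then $\sigma_k(R)=m_k(V)+\beta$ with $\beta=\beta_k(S,V)$. We have already seen that $\beta=1$ when $n=1$, so let $n\ge2$.

Suppose that $d<n$. By Lemma \ref{lem:centralizer}, the singular tuples are covered by the $Z_\ell$ with $\ell\mid d$ and the subrings $\Stab(U)\oplus\F_{q_2}$ with $\dim U=d$. Now take all $T(U)$ with $\dim U=d$, and one $T(U)$ with $\dim U=d/\ell$ for each $\ell\mid d$. By \eqref{eq:over} these are separated. Hence $\beta=\binom nd_{q_1}+\omega(d)$.

Suppose that $d=n$. By Lemma \ref{lem:centralizer}, it suffices to take the $Z_\ell$ together with subrings $B\oplus\F_{q_2}$, where the $B$ cover $\mcK$. Conversely, the elements $(h,\alpha_n)$ lie in no $Z_\ell$, so they force a cover of $\mcK$ by subrings of Types II and III. One $T(U)$ for each dimension $d/\ell$ then forces $\omega(d)$ further members. Now apply Lemma \ref{lem:class}.

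Suppose that $d>n$, and let $P$ denote a set of primes dividing $d$. If $d_P>n$, then every divisor $u\le n$ of $d$ divides $d/\ell$ for some $\ell\in P$. So the $Z_\ell$ with $\ell\in P$ suffice, and $\beta\le\omega_n(d)$. Conversely, take a family of maximal subrings covering the singular tuples, and let $P$ consist of the $\ell$ for which $Z_\ell$ is a member. Suppose that $j:=\omega_n(d)-|P|$ is positive. Adding one prime divisor of $d$ at a time, form sets $P=P_1\subset\cdots\subset P_j$. The numbers $u_i=d_{P_i}$ are distinct and at most $n$. For each $i$, take one of the test subrings constructed above with second projection $L_{u_i}$. None of them lies in $Z_\ell$ for $\ell\in P$, and no two lie in a common subring $B\oplus\F_{q_2}$. So the family has at least $|P|+j=\omega_n(d)$ members.

Finally, if $n=1$ or $d<n$, then we have found $\beta$ singular tuples, no two of which lie in a common maximal subring. Lift them so as to avoid all $V$-subrings. Each $V$-subring is isomorphic to a proper quotient of $R$, so it has a generating $k$-tuple, and that tuple lies in no other maximal subring. Together these tuples show that $\mu_k(R)\ge m_k(V)+\beta$.
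\end{proof}

In case (V4) we may assume that $n_1\ge n_2$, by passing to the opposite ring.

\begin{prop}\label{prop:others}
Let $k\ge2$, let $(S,V)$ be a basic pair, and let $\beta=\beta_k(S,V)$.
\begin{enumerate}[(1)]
\item In case {\rm(V1)}, $\beta=0$. In case {\rm(V2)}, $\beta=(q^n-1)/(q-1)$.
\item In case {\rm(V3)}, let $b$ be the least prime dividing the order of $\theta$ when $\theta\neq1$. Then
\[\beta=\sum_{1\le j\le n/2}\binom nj_q+\begin{cases}\sum_{\ell\mid n}w_\ell(n,q),&\theta=1,\\ |\PGL(n,q)|/|\PGL(n,q^{1/b})|,&\theta\ne1.\end{cases}\]
\item In case {\rm(V4)} with $q_1=q_2$ and $n_1\ge n_2$,
\[\beta=\sum_{1\le j<n_2}\binom{n_2}j_q+\begin{cases}\binom{n_1}{n_2}_q,&n_1>n_2,\\ |\PGL(n_1,q)|,&n_1=n_2.\end{cases}\]
\end{enumerate}
\end{prop}
\begin{proof}
When $N=1$ all the formulas read $\beta=1-\eps$, so assume that $N>1$.

(1) In case (V2) the subrings $C_S(x)$ are the $(q^n-1)/(q-1)$ maximal left ideals, or the maximal right ideals. They are $2$-generated by Corollary \ref{cor:gen}, and any two have sum $S$.

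(2) Identify $V$ with the $\theta$-semilinear maps of $\F_q^n$, with $S$ acting by composition. Let $T$ be generated by a singular tuple. If $T$ commutes with a nonzero noninvertible $x\in V$, then it stabilizes the kernel and the image of $x$, one of which has dimension at most $n/2$. So suppose that all nonzero elements of $C_V(T)$ are invertible.

If $\theta=1$, then $C_V(T)$ is a field properly containing $\F_q$, so $T$ lies in a Type II subring. If $\theta$ has order $o>1$, choose $0\ne x\in C_V(T)$, and let $K$ be the centralizer of $T$ in $S$. Since $Kx\subseteq C_V(T)$, the ring $K$ is a field. Conjugation by $x$ is an automorphism of $K$ extending $\theta$, and it has order $o$ because $x^o\in K$. The element $x^o$ lies in the fixed field, onto which the norm is surjective. After multiplying $x$ by an element of $K$, we may thus assume that $x^o=1$. By Galois descent, the vectors fixed by $x^{o/b}$ form an $\F_{q^{1/b}}$-form of $\F_q^n$. This form is $T$-invariant, so $T$ lies in a Type III-$b$ subring. The upper bound follows.

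For the lower bound, let $\F_r$ be the fixed field of $\theta$. If $0<\dim U<n/2$, let $x$ act as $\theta$ on the coordinates of $U$, and as zero on $\phi(U)$. It commutes with the block diagonal ring $M_{\dim U}(r)\oplus M_{n-\dim U}(q)$. If $\dim U=n/2$, let $x$ have kernel and image $U$. In a suitable basis it commutes with all block matrices $\left(\begin{smallmatrix}\theta(h)&*\\0&h\end{smallmatrix}\right)$. These rings are test subrings by Corollary \ref{cor:gen}. By \eqref{eq:rankone}, the former lies only in the maximal subrings $\Stab(U)$ and $\Stab(\phi(U))$, and the latter only in $\Stab(U)$. So $\sum_j\binom nj_q$ subrings of Type I are needed.

If $\theta=1$, then every Type II subring is itself a test subring. If $\theta\ne1$, then every conjugate of $M_n(r)$ is a test subring. Such a conjugate spans $S$ over $\F_q$, so the maximal subrings containing it have Type III. They are its spans over the fields $\F_{q^{1/\ell}}$ with $\ell\mid o$. Hence, for each $\ell\mid o$, the Type III-$\ell$ subrings partition these conjugates into equal parts. The parts are largest when $\ell=b$, and the lower bound follows.

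(3) Regard $V$ as $\Hom(\F_q^{n_2},\F_q^{n_1})$, and let $x\ne0$ have image $U$ and kernel $W$. Then $C_S(x)$ consists of the pairs in $\Stab(U)\oplus\Stab(W)$ whose actions on $U$ and $\F_q^{n_2}/W$ correspond under $x$. It is $2$-generated by Corollary \ref{cor:gen}. If $x$ is bijective, then $C_S(x)$ is a diagonal subring, and it determines $x$ up to a scalar. Otherwise, $C_S(x)$ meets the first summand nontrivially, so the maximal subrings containing it are $\Stab(U)\oplus M_{n_2}(q)$ and, if $W\ne0$, $M_{n_1}(q)\oplus\Stab(W)$.

For the upper bound, use the stabilizer of $W$ when $W\neq0$, and the unique maximal subring containing $C_S(x)$ when $W=0$. For the lower bound, choose one $x$ for each subring just used, in such a way that the noninjective maps have distinct images. This is possible since $\binom{n_2}j_q\le\binom{n_1}j_q$, and the resulting centralizers are separated.
\end{proof}

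\begin{proof}[Proof of Theorem \ref{thm:class}]
A finite ring that is not $k$-generated, but whose proper quotients are, is clearly $\sigma_k$-elementary. Everything else follows from Theorem \ref{thm:structure}, Propositions \ref{prop:basic} and \ref{prop:power}, and \eqref{eq:beta}.
\end{proof}

We will need the formula of Lucchini and Mar\'oti \cite[Theorem 1.3]{LM}. If $n\ge2$ has least prime divisor $a$, then
\begin{equation}\label{eq:LM}
\sigma(M_n(q))=w_a(n,q)+\sum_{1\le j\le n/2,\ a\nmid j}\binom nj_q.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:density}]
By Lemma \ref{lem:reduce}, we need only consider $\sigma_k$-elementary rings. Those of the form $R_k(S,V)$ with $N=1$ give the values $1+q+\cdots+q^k$. Every prime power $q$ occurs, by (V3) with $n=1$. By the Prime Number Theorem, the number of these values up to $x$ is asymptotic to $kx^{1/k}/\ln x$.

If $N\ge2$, then $\sigma_k\ge q^{kN}$. Next let $R=A^{g+1}$ with $A=M_n(q)$, so that $\sigma_k(R)\ge g^2|\Aut(A)|/2$. If $n=1$, then $g\gg q^k/\log q$. If $n,k\ge2$, then $g\ge|A|^{k-2}$ and $|\Aut(A)|\gg q^{n^2-1}$. If $n\ge2$ and $k=1$, then $\sigma(R)\gg q^{n^2/2}/n$ by \eqref{eq:LM}. In each of these cases, $\sigma_k\le x$ forces $q=O(x^{2/(3k)})$ and leaves $O(\log x)$ choices for each of the boundedly many other parameters. These rings therefore contribute $o(x^{1/k}/\log x)$ values.
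\end{proof}

\section{Pairwise generating sets}\label{sect:pairwise}

We first work in $M_n(q)$, where $n\ge2$ has least prime divisor $a$. We use three kinds of matrices. The first are the Singer cycles. Next, for $j\ne n/2$, fix a monic irreducible polynomial $f_j$ of degree $j$ and a primitive polynomial $f_j'$ of degree $n-j$. For $\dim U=j$, let $Y(U)$ be the set of matrices that stabilize $U$ and $\phi(U)$ and have characteristic polynomials $f_j$ and $f_j'$ on them. Lastly, for $n$ even, fix a primitive polynomial $f$ of degree $n/2$. For $\dim U=n/2$, let $Y(U)$ be the set of matrices $h$ with minimal polynomial $f^2$ and $\ker f(h)=U$.

\begin{lem}\label{lem:overrings}
None of these matrices lies in a Type III subring. Moreover, for $\ell\mid n$:
\begin{enumerate}[(1)]
\item A Singer cycle lies in no Type I subring, and in exactly one of Type II-$\ell$.
\item If $\dim U=j\ne n/2$, then the Type I subrings containing $h\in Y(U)$ are $\Stab(U)$ and $\Stab(\phi(U))$. The matrix $h$ lies in $\ell$ subrings of Type II-$\ell$ if $\ell\mid j$, and in none otherwise.
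\item If $\dim U=n/2$, then the only Type I subring containing $h\in Y(U)$ is $\Stab(U)$. The matrix $h$ lies in one subring of Type II-$\ell$ if $\ell\mid(n/2)$, and in none otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
In each case the distinct irreducible factors of the characteristic polynomial have distinct degrees, and one of them is primitive. So this polynomial is not defined over a proper subfield, which excludes Type III. Each matrix $h$ is cyclic. Its invariant subspaces therefore correspond to the divisors of its characteristic polynomial, and its centralizer is $\F_q[h]$. This centralizer is $\F_{q^n}$, or $\F_{q^j}\oplus\F_{q^{n-j}}$, or a local ring with residue field $\F_{q^{n/2}}$. Counting its subfields of degree $\ell$ over $\F_q$ gives the statements about Type II.
\end{proof}

From $\prod_{i\ge1}(1-2^{-i})>2/7$ and $\prod_{i\ge1}(1-4^{-i})>2/3$ we get
\begin{equation}\label{eq:est}
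\frac{q^{m^2(1-1/\ell)}}{3.5\,\ell}<w_\ell(m,q)<\frac{q^{m^2(1-1/\ell)}}{\ell},\qquad
\binom{x+y}x_Q<\begin{cases}3.5\,Q^{xy},&Q\ge2,\\1.5\,Q^{xy},&Q\ge4.\end{cases}
\end{equation}
If $\ell>a$ divides $n$, then $n^2(1/a-1/\ell)\ge a\ell(\ell-a)\ge\ell(\ell-1)$. Therefore
\begin{equation}\label{eq:tail}
\sum_{\ell\mid n,\ \ell>a}\frac{\ell\,q^{n^2(1-1/a)}}{w_\ell(n,q)}<3.5\sum_{\ell\ge3}\ell^22^{-\ell(\ell-1)}<\frac12.
\end{equation}

For $j\ne n/2$, let $\rho_{\ell,j}$ be the largest load, in the sense of Lemma \ref{lem:Haxell}, that the sets $Y(U)$ with $\dim U=j$ together place on a Type II-$\ell$ subring.

\begin{lem}\label{lem:load}
We have $\sum_{\ell\ge3}\sum_{j\ne n/2}\ell\rho_{\ell,j}<0.01$, where $\ell$ runs over the odd primes dividing $n$. If $n$ is even and $(n,q)\ne(6,2)$, then $\sum_{j<n/2}2\rho_{2,j}<0.21$.
\end{lem}
\begin{proof}
We have $\rho_{\ell,j}=0$ unless $j=\ell x$ and $n-j=\ell y$ for distinct positive integers $x,y$. Put $s=x+y=n/\ell\ge3$. The centralizer of a field $K$ of degree $\ell$ meets $Y(U)$ only if $U$ and $\phi(U)$ are $K$-subspaces. An irreducible map of $U$ commutes with exactly one of the $w_\ell(j,q)$ conjugate fields of degree $\ell$ acting on $U$, and similarly for $\phi(U)$. By \eqref{eq:est},
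\[\rho_{\ell,j}\le\frac{\binom{x+y}x_{q^\ell}}{w_\ell(j,q)\,w_\ell(n-j,q)}<19\ell^2q^{-E},\qquad E:=\ell(\ell-1)(x^2+y^2)-\ell xy.\]
If $\ell\ge3$, then $E\ge3\ell s^2/4\ge2\ell s$, and there are fewer than $s$ values of $j$. So $\sum_j\ell\rho_{\ell,j}\le19\ell^3s\,2^{-2\ell s}\le57\ell^32^{-6\ell}$. These bounds have sum less than $0.01$.

If $\ell=2$, then $E=(s^2+3(x-y)^2)/2$. For $n\ge8$, the values of $E$ with $j<n/2$ are distinct and at least $14$, so the sum is at most $152\cdot2^{-13}$. For $n=6$ the only term has $E=6$, and $152\cdot3^{-6}<0.21$. For $n\le4$ the sum is zero.
\end{proof}

\begin{prop}\label{prop:matrix}
Let $n\ge2$.
\begin{enumerate}[(1)]
\item $\mu(M_n(q))=\sigma(M_n(q))$.
\item Let $1\le d<n-n/a$ and $D=\{d\}\cup\{d/\ell:\ell\mid d\}$. For $j\in D$, let $f_j$ be any monic irreducible polynomial of degree $j$ over $\F_q$. Then $M_n(q)$ has a pairwise generating set consisting of $q^{nd}$ Singer cycles, $\binom nd_q$ matrices with characteristic polynomial divisible by $f_d$, and, for each $\ell\mid d$, one matrix with characteristic polynomial divisible by $f_{d/\ell}$.
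\end{enumerate}
\end{prop}
\begin{proof}
Write $w_\ell=w_\ell(n,q)$.

(1) For each Type II-$a$ subring, take the set of Singer cycles in it. Take also all $Y(U)$ with $\dim U\le n/2$ and $a\nmid\dim U$. By \eqref{eq:LM}, there are $\sigma(M_n(q))$ sets. By Lemma \ref{lem:overrings}, a maximal subring meeting two of them has Type II-$\ell$ with $\ell>a$. Let $\mcB$ consist of all subrings of these types. If $\mcB$ is empty we are done, so assume that $n\ge6$.

The sets of Singer cycles partition a conjugation-invariant set into $w_a$ equal parts. So they place load $w_a/w_\ell$ on each Type II-$\ell$ subring. In the same way, the sets $Y(U)$ with $\dim U=n/2$, which occur only if $a=2$, place load at most $\binom n{n/2}_q/w_\ell$. By \eqref{eq:est}, these two loads have sum less than $0.51\,q^{n^2(1-1/a)}/w_\ell$. Each of our matrices lies in at most $\ell$ subrings of Type II-$\ell$. By \eqref{eq:tail} and Lemma \ref{lem:load}, the members of $\mcB$ containing it have total load less than $0.255+0.01$. Now Lemma \ref{lem:Haxell} gives the result.

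(2) No $j,j'\in D$ satisfy $j+j'=n$. Indeed, $d/\ell<n/2$, so one of them would be $d$. Then $n-d$ would divide $d$, and hence $n$, giving $n-d\le n/a$, which is false.

Take all $Y(U)$ with $\dim U=d$, one $Y(U)$ with $\dim U=d/\ell$ for each $\ell\mid d$, and $q^{nd}$ copies of the set of all Singer cycles. By the previous paragraph and Lemma \ref{lem:overrings}, only Type II subrings can meet two of these sets. Note that $nd\le n^2(1-1/a)-n$.

If $n$ is prime or $n=4$, then no Type II subring meets any of the chosen $Y(U)$. It suffices to pick the Singer cycles from distinct Type II-$a$ subrings, so we need $w_a\ge q^{nd}$. This follows from \eqref{eq:est} when $q^n\ge3.5a$. In the only other case, $(n,q)=(3,2)$, we have $w_3=8=q^{nd}$.

Let $n\ge6$ be composite, with $(n,q)\ne(6,2)$, and let $\mcB$ consist of all Type II subrings. The Singer cycles place load $q^{nd}/w_\ell$ on a subring of Type II-$\ell$. By \eqref{eq:est}, \eqref{eq:tail} and $a^2\le n$,
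\[\sum_{\ell\mid n}\frac{\ell q^{nd}}{w_\ell}<q^{-n}(3.5a^2+0.5)<0.12.\]
If $n$ is even, then every element of $D$ is less than $n/2$. So by Lemma \ref{lem:load}, the total load at any of our matrices is less than $0.12+0.01+0.21$, and Lemma \ref{lem:Haxell} applies.

Finally let $(n,q)=(6,2)$, so that $d\le2$, $w_2=55552$ and $w_3=1904640$. We change the definition of $Y(U)$ for $\dim U=2$. Using a perfect matching, choose distinct $4$-dimensional subspaces $U'\supset U$. Let $Y(U)$ consist of the $h$ with minimal polynomial $f_2^3$ such that $\ker f_2(h)=U$ and $\ker f_2(h)^2=U'$. The maximal subrings containing such an $h$ are $\Stab(U)$, $\Stab(U')$ and one subring of Type II-$2$.

There are $651\cdot35$ flags with dimensions $(2,4)$, and each copy of $\F_4$ preserves $21\cdot5$ of them. So each flag is preserved by $256$ copies of $\F_4$, which its stabilizer permutes transitively. Each copy preserves $21$ subspaces $U$, so the new sets place load at most $21/256$ on a Type II-$2$ subring. Every matrix in use now lies in at most one Type II-$\ell$ subring for each $\ell$, and
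\[\frac{21}{256}+\frac{2^{12}}{w_2}+\frac{2^{12}}{w_3}<\frac12.\]
Once more Lemma \ref{lem:Haxell} applies.
\end{proof}

The next lemma explains why eigenvalues had to be prescribed.

\begin{lem}\label{lem:cliquelift}
Let $(S,V)$ be a basic pair with $\eps=0$. Suppose that $s_1,\dots,s_r\in S$ are such that $s_i$ and $s_j$ generate $S$ whenever $i\ne j$, and that $s_i$ is nonsingular for at most $|V|$ indices $i$. Then $\mu(R_1(S,V))\ge r$.
\end{lem}
\begin{proof}
Here $R_1(S,V)=S\oplus V$, and the $V$-subrings are the $M(1,x)$ with $x\in V$. If $s$ is nonsingular, then $x\mapsto sx-xs$ is injective, so $M(1,x)$ is the only $V$-subring containing $s+(sx-xs)$. Lift the nonsingular $s_i$ in this way, using a different $x$ for each. Lift the singular $s_i$ so as to avoid all $V$-subrings, by Lemma \ref{lem:lift}. No maximal subring contains two of the lifts. They are distinct, since $R_1(S,V)$ has a cover.
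\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minmax}]
We must show that $\mu(R)\ge\sigma(R)$. Rings of AGL-type have the form $R_1(S,V)$, so we go through the list in Theorem \ref{thm:structure}.

For $R=M_n(q)$, use Proposition \ref{prop:matrix}(1). If $R=\F_q^{g+1}$ with $g=g_1(\F_q)$, then by Lemmas \ref{lem:max} and \ref{lem:g} every maximal subring is generated by one element. One generator for each maximal subring gives a pairwise generating set of size at least $\sigma(R)$.

Now let $R=R_1(S,V)$, and suppose first that $N=1$. Then $\sigma(R)\le q+1$ by Proposition \ref{prop:basic}. If $\eps=1$, the $q+1$ $V$-subrings are isomorphic to $S\oplus V$. Each has a single generator by Corollary \ref{cor:gen}, and these generators pairwise generate $R$. If $\eps=0$ and $S$ has a generator $s$, apply Lemma \ref{lem:cliquelift} to $0$ and $q$ copies of $s$. If $S$ has no generator, then $S=\F_q^2$ with $g_1(\F_q)=1$, so $q=2$ or $q=4$. The previous paragraph gives a pairwise generating set of $S$ of size $\sigma(S)\ge\sigma(R)$. For $q=4$ it has four elements. For $q=2$ it has three, of which $(1,1)$ is singular. In both cases Lemma \ref{lem:cliquelift} applies.

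In case (V3) with $n\ge2$, and in case (V4) with $n_1,n_2\ge2$, the ring $S$ has a noncommutative simple summand $A$ with $\sigma(A)\le|A|\le|V|\le m_1(V)$. By Proposition \ref{prop:basic}, $R$ is not $\sigma$-elementary. Nor is it of AGL-type.

Up to passing to the opposite ring, there remain $R=A(n,q_1,q_2)$ and case (V2), with $n\ge2$. For the former, we use the notation $\alpha_u,f_u$ of Section \ref{sect:values}. Suppose that $d\ge n-n/a$. Then \cite[Lemma 3.4]{SW} states that $\sigma(M_n(q_1))\le q_1^{nd}=|V|$. Apply Lemma \ref{lem:cliquelift} to the elements $(h,\alpha_d)$, where $h$ runs over the set given by Proposition \ref{prop:matrix}(1). This yields $\mu(R)\ge\sigma(M_n(q_1))\ge\sigma(R)$.

Suppose that $d<n-n/a$, and take the subset of $M_n(q_1)$ given by Proposition \ref{prop:matrix}(2) for the polynomials $f_u$. Pair the matrix belonging to $f_{d/\ell}$ with $\alpha_{d/\ell}$, and pair every other matrix with $\alpha_d$. For any two of the resulting elements of $S$, the first coordinates generate $M_n(q_1)$ and the second coordinates generate $\F_{q_2}$. So they generate $S$ by Lemma \ref{lem:max}. Apart from the $q_1^{nd}=|V|$ elements built from Singer cycles, all are singular, because the second coordinate is an eigenvalue of the first. By Lemma \ref{lem:cliquelift}, Theorem \ref{thm:AGL} and Proposition \ref{prop:basic},
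\[\mu(R)\ge q^n+\binom nd_{q_1}+\omega(d)=m_1(V)+\beta_2(S,V)\ge m_1(V)+\beta_1(S,V)\ge\sigma(R).\]

In case (V2), the singular elements are the noninvertible matrices. If $n=2$, then $\sigma(S)\le q^2=|V|$ by \eqref{eq:LM}, and we lift the set from Proposition \ref{prop:matrix}(1). If $n\ge3$, we lift the set from Proposition \ref{prop:matrix}(2) with $d=1$ and $f_1(z)=z$. Its size is $q^n+\binom n1_q$, which is at least $\sigma(R)$ by Proposition \ref{prop:basic} and \eqref{eq:beta}.
\end{proof}

\begin{Rem}
Theorem \ref{thm:minmax} does not extend to all $2$-generated finite rings. Let $R=\F_p^{p^2-1}$ with $p$ odd. Its only $\sigma$-elementary quotient is $\F_p^p$, so $\sigma(R)=\binom{p+1}2$. Two elements generate $R$ exactly when their coordinate pairs run through the nonzero vectors of $\F_p^2$. The members of a pairwise generating set thus vanish on disjoint sets of $p-1$ coordinates, and $\mu(R)\le p+1$.

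Nor does it extend to all $\sigma_k$-elementary rings, for any $k\ge2$. In Theorem \ref{thm:AGL}, take $n=5$ and $d=30$, so that $\beta=2$. In Lemma \ref{lem:centralizer} we have $u\in\{1,2,3,5\}$, so any two singular tuples lie in a common $Z_\ell$. Every lift of a nonsingular tuple lies in a $V$-subring. Hence $\mu_k(R)\le m_k(V)+1<\sigma_k(R)$.
\end{Rem}

\end{document}
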